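\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\as}{\operatorname{AS}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cc}{\mathcal C_{(a_1,a_2)}}
\renewcommand{\arraystretch}{1.3}

\title{A short count of supersingular curves of genus 2\\ with given zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $k$ be a finite field of characteristic 2. Maisner and Nart \cite{mn}
found, for each isogeny class of supersingular abelian surfaces over $k$, the
number of curves of genus 2 whose jacobian belongs to it. The classification of
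the Weil polynomials of curves of genus 2 in \cite{hnr} relies on their
theorem, and we know of no other proof of it. In this paper we give a short
proof of the full statement (section \ref{jac}).

The arithmetic of the curve $y^2+y=ax^5+bx^3+cx+d$ is governed by the quintic
$P(x)=a^2x^5+b^2x+a$. The proof in \cite{mn} has two long steps. One determines
the type of a quadratic form on the quadratic extension of $k$. The other finds
criteria for each factorization type of $P$, in order to see how often it
occurs. We avoid both. The middle coefficient of the Weil polynomial is a
character sum over monic quadratic polynomials, and this sum collapses at once
to a sum over the roots of $xP(x)$ in $k$ (section \ref{weil}). The frequencies
of the factorization types follow from four linear equations, because a
quadratic polynomial divides only one trinomial $x^5+Bx+A$ (section
\ref{count}). We use only the standard models of the curves, the general shape
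of their zeta functions, orthogonality of characters and Burnside's lemma.

The setting of section \ref{models}, including the quintic, and the evaluation
of the trace of Frobenius up to sign are due to van der Geer and van der Vlugt
\cite{vv1,vv2}. The idea of sorting curves by the factorization of $P$ comes
from \cite{mn}, and Lemma \ref{lemW} and Proposition \ref{classes} rework Lemma
2.1, Proposition 2.3 and Lemma 2.9 of that paper; we prove them from scratch.
Writing the coefficients of an $L$-function as sums over monic polynomials is a
classical device \cite[Chapter 5]{ln}. The numbers in Proposition \ref{freq}
are known from \cite[Corollary 2.7]{mn}, and Bluher \cite{bl} found the
distribution of the number of roots for a larger family of trinomials. Zeta
functions of the analogous curves of higher genus are studied by other methods
in \cite{bp,itt}.

\section{Models of supersingular curves in characteristic 2}\label{models}

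Let $k=\F_q$, with $q=2^m$, and let $k_2$ be its quadratic extension. Write
$\as(u)=u^2+u$ and $\chi(u)=(-1)^{\tr_{k/\F_2}(u)}$. The character $\chi$ of
$k$ has kernel $\as(k)$, so $\chi(u^2)=\chi(u)$. The sum
$\sum_{x\in k}\chi(ux)$ equals $q$ if $u=0$ and vanishes otherwise.

A smooth projective curve of genus 2 over $k$ is supersingular if and only if
it has an affine equation
\begin{equation}\label{model}
y^2+y=f(x)+d,\qquad f(x)=ax^5+bx^3+cx,
\end{equation}
with $a\in k^*$ and $b,c,d\in k$ \cite{vv2,cnp}. Only the class of $d$ in the
two-element group $k/\as(k)$ matters. We call the quadruple $(a,b,c,d)$, with
$d\in k/\as(k)$, a \emph{model}.

For $v\in k$ we have
\begin{equation}\label{expand}
f(x)+f(x+v)=f(v)+avx^4+bvx^2+(av^4+bv^2)x.
\end{equation}
A polynomial is congruent to its square modulo $\as(k[x])$, and therefore
\begin{equation}\label{polar}
f(x+v)\equiv f(x)+f(v)+e(v)x \pmod{\as(k[x])},
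\end{equation}
where $e(v)=av^4+bv^2+(bv)^{1/2}+(av)^{1/4}$. The map $e\colon k\to k$ is
additive, and its fourth power is given by the additive polynomial
\begin{equation}\label{EP}
E(x)=a^4x^{16}+b^4x^8+b^2x^2+ax=xP(x)+x^6P(x)^2,
\end{equation}
where
$$P(x)=a^2x^5+b^2x+a.$$
Note that $e$, $E$ and $P$ depend only on $(a,b)$.

An isomorphism between two curves (\ref{model}) respects the hyperelliptic maps
and their only branch point $x=\infty$, so it induces an affine substitution of
$x$. By Artin--Schreier theory, an affine substitution comes from an
isomorphism exactly when it carries one right-hand side to the other modulo
$\as(k[x])$. Distinct models have incongruent right-hand sides, since the
nonconstant elements of $\as(k[x])$ have even degree. Thus the $k$-isomorphism
classes of curves are the orbits of the affine group of $k$ on the set of
models (cf.\ \cite[Lemma 2.3]{vv2}, \cite[Proposition 10]{cnp}). By
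(\ref{polar}), the action is given by
\begin{align}
x\mapsto x+v:&\qquad (a,b,c,d)\mapsto(a,\,b,\,c+e(v),\,d+f(v)),\label{transl}\\
x\mapsto \la x:&\qquad (a,b,c,d)\mapsto(\la^5a,\,\la^3b,\,\la c,\,d).\label{scale}
\end{align}
We call the orbits under (\ref{transl}) \emph{translation classes}. As the
translations form a normal subgroup, $k^*$ acts on the set of translation
classes, and its orbits are the $k$-isomorphism classes.

\section{The signs of a model}\label{signs}

In this section we attach a sign to each irreducible factor of $P$. Since
$P=xP'+a$, the polynomial $P$ is separable. Let $p_1,\dots,p_r$ be its monic
irreducible factors in $k[x]$, and let $s_i\in k$ be the sum of the roots of
$p_i$. Put
$$W=\ker e=\{v\in k: E(v)=0\}.$$

\begin{lem}\label{lemW}
The $\F_2$-space $W$ is spanned by $s_1,\dots,s_r$, and the only nontrivial
relation among them is $s_1+\dots+s_r=0$. In particular, $|W|=2^{r-1}$.
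\end{lem}

\begin{proof}
Let $Z$ be the set of roots of $P$ in $\bar k$, and let $s(I)$ be the sum of
the elements of a subset $I\subseteq Z$. The five roots are distinct and
nonzero, so $s(I)\ne0$ when $|I|=1,2$. As $s(Z)=0$, the same holds when
$|I|=3,4$. Hence $s(I)=s(J)$ if and only if $J=I$ or $J=Z\setminus I$. The 16
resulting values $s(I)$ are roots of $E$ by (\ref{EP}) and additivity, so they
are all of its roots.

The Frobenius automorphism $\sigma$ of $\bar k/k$ cannot map $I$ to
$Z\setminus I$, because $|Z|$ is odd. Thus $s(I)\in k$ if and only if
$\sigma(I)=I$, that is, if and only if $I$ is the set of roots of a product of
some of the $p_i$.
\end{proof}

By (\ref{polar}), the function $\eps(w)=\chi(f(w))$ is a character of $W$. We
define the \emph{signs} of the model to be
$$\eps_i=\chi(f(s_i))\in\{1,-1\},\qquad i=1,\dots,r.$$
By Lemma \ref{lemW}, evaluation at $s_1,\dots,s_r$ identifies the characters of
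$W$ with the vectors in $\{1,-1\}^r$ whose entries have product 1. We call
these \emph{sign vectors}; the \emph{trivial} one is $(1,\dots,1)$.

\section{Computation of the Weil polynomial}\label{weil}

The Weil polynomial of a curve $C$ of genus 2 over $k$ is
$T^4+a_1T^3+a_2T^2+qa_1T+q^2$, where the integers $a_1,a_2$ are defined by
\begin{equation}\label{points}
|C(k)|=q+1+a_1,\qquad |C(k_2)|=q^2+1+2a_2-a_1^2.
\end{equation}
To know $(a_1,a_2)$ is the same as to know the zeta function of $C$ or, by
Tate's theorem \cite{ta}, the $k$-isogeny class of its jacobian.

\begin{teor}\label{zeta}
For the curve {\rm(\ref{model})} we have
$$
a_1^2=\begin{cases}2^{r-1}q&\text{if }\eps_1=\dots=\eps_r=1,\\
0&\text{otherwise,}\end{cases}
\qquad\qquad
a_2=q\Bigl(1+\sum_{\deg p_i=1}\eps_i\Bigr).
$$
The two values of $d$ give opposite values of $a_1$.
\end{teor}

\begin{proof}
There is one point at infinity, and there are $1+\chi(f(x)+d)$ rational points
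above each $x\in k$. Hence $a_1=\chi(d)\sum_{x\in k}\chi(f(x))$, which proves
the last assertion. By (\ref{polar}),
$$
a_1^2=\sum_{v,x\in k}\chi\bigl(f(x)+f(x+v)\bigr)
=\sum_{v\in k}\chi(f(v))\sum_{x\in k}\chi(e(v)x)=q\sum_{w\in W}\eps(w),
$$
and the first formula follows from Lemma \ref{lemW}.

Count the points over $k_2$ in the same way. The trace of $f(x)+d$ from $k_2$
to $k$ is $f(x)+f(x^q)$, so (\ref{points}) gives
$$
2a_2=\sum_{x,x'\in k}\chi\bigl(f(x)+f(x')\bigr)
+\sum_{x\in k_2,\ x'=x^q}\chi\bigl(f(x)+f(x')\bigr).
$$
Attach to each term the polynomial $(X+x)(X+x')=X^2+vX+t\in k[X]$. Every monic
quadratic polynomial arises exactly twice: twice in the first sum if it has two
distinct roots in $k$, twice in the second if it is irreducible, and once in
each if it has a double root. Since $x'=x+v$ and $t=x^2+vx$, identity
(\ref{expand}) reads
$$f(x)+f(x')=f(v)+(av^3+bv)t+avt^2.$$
Squaring the middle term on the right does not change the value of $\chi$, and
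$(av^3+bv)^2+av=vP(v)$. As $t\mapsto t^2$ permutes $k$, we get
$$
a_2=\sum_{v\in k}\chi(f(v))\sum_{t\in k}\chi\bigl(vP(v)\,t^2\bigr)
=q\sum_{v\in k,\ vP(v)=0}\chi(f(v)).
$$
This is the second formula.
\end{proof}

As in \cite{mn}, we do not say which value of $d$ makes a nonzero $a_1$
positive. This plays no role in the count.

\section{Enumeration of the translation classes}\label{count}

We first count the translation classes with given $(a,b)$, and then the pairs
$(a,b)$ for which $P$ factors in a given way.

\subsection*{Classes with given $(a,b)$}

\begin{prop}\label{classes}
Fix $(a,b)\in k^*\times k$. Each nontrivial sign vector belongs to exactly one
translation class of models $(a,b,c,d)$. The trivial one belongs to exactly
two, and these have opposite values of $a_1$. Moreover, $m+r$ is odd.
\end{prop}

\begin{proof}
Replacing $c$ by $c+u$ multiplies $\eps$ by the character $w\mapsto\chi(uw)$.
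Every character of $W$ has this form. Hence all sign vectors occur, and the
values of $c$ giving any one of them form a coset of
$$W^\perp=\{u\in k:\chi(uw)=1\text{ for all }w\in W\}.$$
By (\ref{polar}), $\chi(e(v)x)$ is symmetric in $v,x\in k$, so
$e(k)\subseteq W^\perp$. Both groups have order $q/|W|$, so they are equal.

By (\ref{transl}), it follows that translations preserve the sign vector and
act transitively on the values of $c$ that give it. The translations that fix
$c$ are those by $w\in W$, and they add $f(w)$ to $d$. Thus they join the two
values of $d$ if and only if $\eps$ is nontrivial.

When $\eps$ is trivial, Theorem \ref{zeta} shows that the two classes have
opposite values of $a_1$, with $a_1^2=2^{m+r-1}$. Since $a_1$ is an integer,
$m+r$ is odd.
\end{proof}

\subsection*{Frequencies of the factorization types}

The \emph{type} of $(a,b)$ is the partition of 5 formed by the degrees of
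$p_1,\dots,p_r$, written as a string of digits. As $m+r$ is odd, the possible
types are $14$, $23$, $1112$ for $m$ odd, and $5$, $113$, $122$, $11111$ for
$m$ even. Define the rational number $n_\tau$ by letting $(q-1)n_\tau$ be the
number of pairs $(a,b)\in k^*\times k$ of type $\tau$.

\begin{prop}\label{freq}
For $m$ odd,
$$n_{14}=\frac q2,\qquad n_{23}=\frac{q+1}3,\qquad n_{1112}=\frac{q-2}6.$$
For $m$ even,
$$n_{5}=\frac{2(q+1)}5,\qquad n_{113}=\frac{q-1}3,\qquad n_{122}=\frac q4,
\qquad n_{11111}=\frac{q-4}{60}.$$
\end{prop}

\begin{proof}
As $(a,b)$ varies, $a^{-2}P$ runs once through the $q(q-1)$ trinomials
$x^5+Bx+A$ with $A\in k^*$, $B\in k$. Each $z\in k^*$ is a root of $q-1$ of
them, one for each $A$. Moreover,
$$x^5\equiv(v^4+v^2t+t^2)x+v^3t\pmod{x^2+vx+t},$$
so $x^2+vx+t$ divides exactly one of them if $vt\ne0$, and none otherwise. The
quadratics with $vt\neq0$ are the $(q-1)(q-2)/2$ that have two distinct roots
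in $k^*$ and the $q(q-1)/2$ irreducible ones.

Let $\tau_j$ be the number of parts of $\tau$ equal to $j$. Count the
trinomials, their roots in $k$, their split quadratic divisors and their
irreducible quadratic divisors. After division by $q-1$ we obtain
$$
\sum_\tau n_\tau=q,\qquad \sum_\tau\tau_1n_\tau=q-1,\qquad
\sum_\tau\binom{\tau_1}2n_\tau=\frac{q-2}2,\qquad
\sum_\tau\tau_2n_\tau=\frac q2.
$$
For $m$ odd the last three equations are
$$
n_{14}+3n_{1112}=q-1,\qquad 3n_{1112}=\frac{q-2}2,\qquad
n_{23}+n_{1112}=\frac q2.
$$
For $m$ even they are
$$
n_{122}+2n_{113}+5n_{11111}=q-1,\qquad n_{113}+10n_{11111}=\frac{q-2}2,\qquad
2n_{122}=\frac q2,
$$
and $\sum_\tau n_\tau=q$ then gives $n_5$. In both cases the stated values are
the unique solution.
\end{proof}

The next table lists, with multiplicities, the values of $(a_1,a_2)$ on the
translation classes with a given $(a,b)$ of type $\tau$. By Proposition
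\ref{classes}, it is obtained by inserting all sign vectors in Theorem
\ref{zeta}. The trivial vector gives the two classes in the third column. A
nontrivial vector with $j$ negative signs on linear factors gives one class,
with $(a_1,a_2)=(0,(1+\tau_1-2j)q)$.

\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
$\tau$&$n_\tau$&trivial vector&nontrivial vectors\\
\hline
$14$&$q/2$&$(\pm\sqrt{2q},2q)$&$(0,0)$\\
$23$&$(q+1)/3$&$(\pm\sqrt{2q},q)$&$(0,q)$\\
$1112$&$(q-2)/6$&$(\pm2\sqrt{2q},4q)$&$3\times(0,2q)$,\ \ $3\times(0,0)$,\ \ $(0,-2q)$\\
\hline
$5$&$2(q+1)/5$&$(\pm\sqrt q,q)$&none\\
$113$&$(q-1)/3$&$(\pm2\sqrt q,3q)$&$2\times(0,q)$,\ \ $(0,-q)$\\
$122$&$q/4$&$(\pm2\sqrt q,2q)$&$(0,2q)$,\ \ $2\times(0,0)$\\
$11111$&$(q-4)/60$&$(\pm4\sqrt q,6q)$&$10\times(0,2q)$,\ \ $5\times(0,-2q)$\\
\hline
\end{tabular}

\medskip
{\it Table 1: translation classes, for $m$ odd (above) and $m$ even (below)}
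\end{center}

The table also tells how to construct the curves with given $(a_1,a_2)$. Choose
$(a,b)$ of a suitable type and a suitable sign vector, and solve for $c$ the
conditions $\chi(cs_i)=\eps_i\,\chi(as_i^5+bs_i^3)$, which are linear equations
over $\F_2$. The two values of $d$ then give $(\pm a_1,a_2)$.

\section{Jacobians in the supersingular isogeny classes}\label{jac}

We label isogeny classes of abelian surfaces by the coefficients $(a_1,a_2)$ of
their Weil polynomials. The list of supersingular classes is known, and we need
it only to name the classes that contain no jacobian. By
\cite[Theorem 4.1]{wa}, the split ones are the pairs $(b_1+b_2,\,2q+b_1b_2)$
with $b_i\in\{0,\pm\sqrt{2q}\}$ for $m$ odd, and
$b_i\in\{0,\pm\sqrt q,\pm2\sqrt q\}$ for $m$ even. By \cite[Table 1]{mn02}, the
simple ones are those marked as such in Tables 2 and 3.

Let $\cc$ be the set of $k$-isomorphism classes of curves of genus 2 with
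jacobian in the class $(a_1,a_2)$. Put $\delta=1$ if $4\mid m$, and $\delta=0$
otherwise.

\begin{teor}[Maisner--Nart]\label{main}
For every supersingular isogeny class, $|\cc|$ is given by Tables 2 and 3. In a
row containing $\pm$, the number applies to each of the two signs.
\end{teor}

\begin{center}
\small
\begin{minipage}[t]{0.46\textwidth}
\centering
\begin{tabular}[t]{|c|c|c|}
\hline
&$(a_1,a_2)$&$|\cc|$\\
\hline
split&$(0,0)$&$q-1$\\
&$(0,2q)$&$(q-2)/2$\\
&$(\pm\sqrt{2q},2q)$&$q/2$\\
&$(\pm2\sqrt{2q},4q)$&$(q-2)/6$\\
\hline
simple&$(0,-2q)$&$(q-2)/6$\\
&$(0,-q)$&$0$\\
&$(0,q)$&$(q+1)/3$\\
&$(\pm\sqrt{2q},q)$&$(q+1)/3$\\
\hline
\end{tabular}

\medskip
{\it Table 2: $m$ odd}
\end{minipage}\hfill
\begin{minipage}[t]{0.52\textwidth}
\centering
\begin{tabular}[t]{|c|c|c|}
\hline
&$(a_1,a_2)$&$|\cc|$\\
\hline
split&$(0,-2q)$&$(q-4)/12$\\
&$(0,q)$&$2(q-1)/3$\\
&$(0,2q)$&$(5q-8)/12$\\
&$(\pm\sqrt q,0)$&$0$\\
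&$(\pm\sqrt q,2q)$&$0$\\
&$(\pm2\sqrt q,2q)$&$q/4$\\
&$(\pm2\sqrt q,3q)$&$(q-1)/3$\\
&$(\pm3\sqrt q,4q)$&$0$\\
&$(\pm4\sqrt q,6q)$&$(q-4)/60+4\delta/5$\\
\hline
simple&$(0,-q)$&$(q-1)/3$\\
&$(0,0)$&$q/2$\\
&$(\pm\sqrt q,q)$&$2(q+1+8\delta)/5$\\
\hline
\end{tabular}

\medskip
{\it Table 3: $m$ even}
\end{minipage}
\end{center}

\begin{proof}
Let $\mathcal T$ be the set of translation classes with the given $(a_1,a_2)$,
and let $\mathcal T^\la$ be the subset fixed by $\la\in k^*$ under
(\ref{scale}). By Burnside's lemma,
$$
|\cc|=\frac{|\mathcal T|}{q-1}+\frac1{q-1}\sum_{\la\ne1}|\mathcal T^\la|.
$$
The first term is the sum of the $n_\tau$ over the occurrences of $(a_1,a_2)$
in Table 1, counted with multiplicity. For each parity of $m$ only one pair
occurs in more than one row: $(0,0)$ for $m$ odd, which gets
$q/2+3(q-2)/6=q-1$, and $(0,2q)$ for $m$ even, which gets
$q/4+10(q-4)/60=(5q-8)/12$. This yields Tables 2 and 3 without the terms in
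$\delta$.

Suppose that $\la\ne1$ fixes the class of $(a,b,c,d)$. Then $\la^5a=a$,
$\la^3b=b$ and $(\la+1)c\in e(k)$. So $\la$ has order 5, which forces $4\mid m$
and $b=0$. Now $e(v)=av^4+(av)^{1/4}$ satisfies $e(\la^4v)=\la e(v)$. Hence
$e(k)$ is a vector space over the field $\F_2[\la]$, and $c\in e(k)$. The class
therefore contains a model $(a,0,0,d')$. Conversely, if $4\mid m$, each of the
four elements of order 5 fixes all such models.

For these models $P=a^2(x^5+a^{-1})$, and $k$ contains the fifth roots of
unity. So $P$ splits for the $(q-1)/5$ values of $a$ that are fifth powers, and
is irreducible for the other $4(q-1)/5$. The sign vector is trivial in both
cases: in the first, $f(s_i)=as_i^5=1$ and $\chi(1)=(-1)^m=1$; in the second,
$r=1$. Thus each $a$ gives two classes, with $(a_1,a_2)=(\pm4\sqrt q,6q)$ in
the first case and $(\pm\sqrt q,q)$ in the second. The second term of
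Burnside's formula is therefore $4\delta/5$ for $(\pm4\sqrt q,6q)$, it is
$16\delta/5$ for $(\pm\sqrt q,q)$, and it vanishes for all other pairs.
\end{proof}

\begin{cor}
The supersingular isogeny classes of abelian surfaces over $k$ that contain no
jacobian are the following:
\begin{enumerate}
\item for $m$ odd, $(0,-q)$, together with $(0,\pm4)$ and $(\pm4,8)$ if $q=2$;
\item for $m$ even, $(\pm\sqrt q,0)$, $(\pm\sqrt q,2q)$ and
$(\pm3\sqrt q,4q)$, together with $(0,-8)$ and $(\pm8,24)$ if $q=4$.
\end{enumerate}
\end{cor}

The absence of $(0,-q)$ for $m$ odd, the case that motivated \cite{mn}, can now
be seen without any counting. By Theorem \ref{zeta}, the equality $a_2=-q$
requires $P$ to have a positive even number of roots in $k$. The only such type
is $113$. It has $r=3$, so $m$ is even.

\end{document}
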